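\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}

\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{Invariant regions of branched coverings and the growth of periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a branched covering of the sphere that maps a simply connected region $R$ properly onto itself with degree $k\geq 2$. We prove that every neighbourhood of $\partial R$ contains at least $(1-o(1))k^n$ fixed points of $f^n$ (with $n$ even if $f$ reverses orientation), unless $\partial R$ contains a critical cycle of mean degree at least $k$. The region need not be completely invariant, and its boundary need not be locally connected.
\end{abstract}

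\maketitle

\section{Introduction}

A continuous map $f:S^2\to S^2$ of degree $d$, $|d|>1$, is said to {\it have the rate} if
$$\limsup \frac1n\log\#\fix(f^n)\geq\log|d|.$$
The problem of deciding which maps have the rate goes back to Shub and Sullivan \cite{ss}. The map $(r,\theta)\mapsto(dr,d\theta)$ does not, since $0$ and $\infty$ are its only periodic points. Myszkowski \cite{my} has recently proved that all $C^1$ maps do.

Without differentiability other hypotheses are needed; see the survey \cite{xa}. For instance, coverings of the annulus with an invariant essential continuum have the rate \cite{iprx2}. Our starting point is Theorem A of Iglesias, Portela, Rovella and Xavier \cite{iprx}. It gives the rate for a branched covering with a completely invariant simply connected region $R$, provided that $\partial R$ is locally connected and contains no fixed critical point of multiplicity $|d|-1$. Whether local connectivity is needed is left open in \cite{iprx} and in \cite[Section 5]{xa}.

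We remove both complete invariance and local connectivity, obtain the asymptotically sharp number of periodic points, and find these points next to $\partial R$.

A region $R\subsetneq S^2$ is {\it invariant of degree $k$} if it is a component of $f^{-1}(R)$ and each of its points has $k$ preimages in $R$. Preimages are always counted with multiplicity. Thus $f(R)=R$ and $f(\partial R)\subset\partial R$, and complete invariance is the case $k=|d|$. The components of $S^2\setminus\overline R$ are the {\it holes} of $R$. If $c$ is a critical point of period $p$, the {\it mean degree} of its cycle is $(\deg_cf^p)^{1/p}$. Let $\kappa$ be the largest mean degree of a critical cycle in $\partial R$, with $\kappa=1$ if there is none.\\

\noindent
{\bf Theorem A.}
{\em Let $f$ be a branched covering of the sphere and $R$ a simply connected invariant region of degree $k>\kappa$. For every neighbourhood $U$ of $\partial R$ there is a constant $C$ such that
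$$\#(\fix(f^n)\cap U)\geq k^n-C(n+\kappa^n)$$
whenever $f^n$ preserves orientation. The same holds when $R$ is not simply connected, if $\partial R$ is replaced by $\overline R$ in the definitions of $\kappa$ and $U$.}\\

A completely invariant simply connected region contains $|d|-1$ of the $2|d|-2$ critical points. For such a region, $\kappa<k$ fails only if $\partial R$ contains a fixed critical point of multiplicity $|d|-1$. So the case $k=|d|$ contains the theorem of \cite{iprx}. If $R$ is simply connected and has finitely many holes, the proof gives a constant $C$ independent of $U$. The bound then holds on $\partial R$ itself whenever $\fix(f^n)$ is finite.

The model for $k<|d|$ is an immediate basin of a rational map. Przytycki and Zdunik \cite{pz} found periodic points on the boundary of such a basin by means of distortion estimates, which are not available here. The following example shows what can be expected.\\

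{\bf Example.} Given $2\leq k\leq d$, take a polynomial of degree $d$ with a zero of order $k$. Compose it on both sides with homeomorphisms of the plane to get a map $g$ equal to $z^k$ on the closed unit disc $\overline R$. Choose a radial homeomorphism $\psi$, equal to the identity on $\overline R$, such that $f=\psi g$ satisfies $|f(z)|<|z|$ for $|z|>1$. Then $f^n$ fixes $0$, $\infty$, $k^n-1$ points of $\partial R$, and nothing else. So the leading term in Theorem A is optimal for all $k$ and $d$. Moreover $(1-\epsilon)f$ has just two periodic points, so the points we are looking for need not persist under perturbation.\\

Under a further condition the whole orbits stay near $\partial R$, and the result becomes local. Let $Z=\overline R\cap\overline{f^{-1}(R)\setminus R}$ be the set where $R$ touches its other preimages. The condition is:
\begin{equation}\tag{$*$}
\text{only finitely many holes have their entire boundary in } f(Z).
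\end{equation}
It holds if $R$ is completely invariant, more generally if $Z$ is totally disconnected, and also if there are finitely many holes.\\

\noindent
{\bf Theorem B.}
{\em Let $R$ be a simply connected region, and let $f$ be a continuous, open and discrete map from a neighbourhood of $\overline R$ to $S^2$. Assume that $R$ is invariant of degree $k>\kappa$ and that $(*)$ holds. Then every neighbourhood of $\partial R$ contains the whole orbits of at least $(1-o(1))k^n$ fixed points of $f^n$, where $n$ is taken even if $f$ reverses orientation.}\\

We have not been able to remove $(*)$ from Theorem B, nor to replace $\overline R$ by $\partial R$ for multiply connected regions in Theorem A.

The proof does not use landing of rays. Fixed points of $f^n$ are intersections of its graph with the diagonal of $S^2\times S^2$. We attach a braid to each disc in $S^2\times S^2$ and measure it in the Dehornoy order. A noncritical fixed point has size at most one, whatever its index, and negative intersections have size at most zero. We then change the diagonal over $R$ and over the holes in such a way that the new intersections we cannot count are negative.

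Two ideas come from elsewhere. The use of an invariant of intersections in $S^2\times S^2$ that stays bounded when the index grows is from \cite{my}, where it is a combination of link signatures for the graphs of two iterates. The control of signs along crosscuts is modelled on the positivity of Bell's variation for positively oriented maps \cite{bfmot}.

\section{Tools for the proofs.}

In this section and the next, $F$ is an orientation preserving branched covering of degree $D\geq3$, $V$ is its set of critical values, and
$$M=\{(z,w)\in S^2\times S^2:\ w\notin V,\ F(z)\neq w\}.$$

We will use the following fact from plane topology. If the interiors of finitely many closed Jordan discs have connected union, then every component of the complement of the discs is a Jordan domain. Indeed, the union of the discs is a locally connected continuum without cut points; see \cite{wh}.

\subsection{Braids induced by a branched covering.}

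A {\it cell} is a continuous map from an oriented closed disc to $S^2\times S^2$ that sends the boundary into $M$. Homotopies of cells keep the boundary in $M$. A cell, or a map defined on a sphere, is {\it cut into} cells $\chi_1,\ldots,\chi_r$ if these are its restrictions to Jordan discs with disjoint interiors and the rest of the domain is sent into $M$.

For a Jordan disc $E\subset S^2$, a cell $E\times\{w\}$ is {\it horizontal} and a cell $\{z\}\times E$ is {\it vertical}. It is {\it positive} or {\it negative} according to whether $E$ carries the orientation of the sphere or the opposite one.

Let $B_D$ be the braid group with generators $\sigma_1,\ldots,\sigma_{D-1}$, the counterclockwise half twists. Write $\Delta^2=(\sigma_1\cdots\sigma_{D-1})^D$ for the full twist, which is central, and $\tau=(\sigma_2\cdots\sigma_{D-1})^{D-1}$ for the full twist on $D-1$ strands.

\begin{lemma}\label{braids}
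To each cell $\chi$ one can assign a conjugacy class $b(\chi)$ in $B_D$, invariant under homotopy and trivial for cells contained in $M$, with the following properties.
\begin{enumerate}
\item If $\chi$ is cut into $\chi_1,\ldots,\chi_r$, then $b(\chi)$ is a product of conjugates of the $b(\chi_i)$, one for each $i$. If a map $S^2\to S^2\times S^2$ with coordinates of degrees $1$ and $e$ is cut into these cells, then $\Delta^{2(D-2+e)}$ is such a product.
\item For a small cell near $(z,F(z))$, where $F(z)\notin V$, we have $b(\chi)=\tau^j$, where $j$ is its intersection number with the graph of $F$.
\item For a small positive vertical cell around $(z,v)$, where $v\in V$ and $F(z)\neq v$, the class $b(\chi)$ is represented by a subword of $\sigma_1\cdots\sigma_{D-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the first factor the complex structure pulled back by $F$ from the second. Then $F=[P:Q]$ with $P,Q$ binary forms of degree $D$. Let $\mathbf z$ and $\mathbf w=(w_0,w_1)$ be vectors in $\C^2\setminus\{0\}$ representing $z$ and $w$. Factor $w_1P-w_0Q=\ell_1\cdots\ell_D$ into linear forms, choose $\mathbf z'$ with $\det(\mathbf z,\mathbf z')=1$, and put
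$$t_i=\ell_i(\mathbf z')\prod_{j\neq i}\ell_j(\mathbf z),\qquad i=1,\ldots,D.$$
In affine coordinates $t_i=(P(z)-wQ(z))/(\xi_i-z)$, where the $\xi_i$ are the preimages of $w$.

Another choice of $\mathbf z'$ translates all the $t_i$ by the same amount. So, after subtracting their mean, we have an unordered tuple that depends continuously on $(\mathbf z,\mathbf w)$. It is homogeneous of degree $D-2$ in $\mathbf z$ and of degree $1$ in $\mathbf w$. Over $M$ it is a M\"obius image of $F^{-1}(w)$, so its points are distinct.

Lift $\chi$ to $(\C^2\setminus\{0\})^2$, and let $b(\chi)$ be the braid traced by the tuple along the boundary. Any two lifts are homotopic, so this is well defined, and the first assertion of (1) is clear. For a map of the sphere, remove a small disc sent into $M$ and lift over the remaining disc. Along the boundary, this lift differs from a lift over the small disc by scalar factors that wind $1$ and $e$ times. By homogeneity the braid is $\Delta^{2(D-2+e)}$.

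In (2), let $\ell_1(\mathbf z)=0$ be the local equation of the graph. Then $t_1$ is close to a nonzero constant, while $t_i=\ell_1(\mathbf z)c_i$ for $i\geq2$, with the $c_i$ close to distinct constants. So $D-1$ points make $j$ full turns together, away from the remaining one.

In (3), near each preimage of $v$ of local degree $m$, the $m$ preimages of $w$ rotate by $2\pi/m$. This gives a product of $m-1$ consecutive generators on a block of $m$ strands, and the blocks are disjoint.
\end{proof}

\subsection{Weights.}

The Dehornoy order is a left invariant total order on $B_D$ with two properties that we need \cite{ddrw}. A word that contains $\sigma_1$ but not $\sigma_1^{-1}$ represents a braid greater than $1$. Every conjugate of a generator is greater than $1$.

As $\Delta^2$ is central,
\begin{equation}\label{prod}
a\leq\Delta^{2p}\ \text{ and }\ b\leq\Delta^{2q}\quad\text{imply}\quad ab\leq\Delta^{2(p+q)},
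\end{equation}
and the same holds with all inequalities reversed.

If $a$ is a subword of $\sigma_1\cdots\sigma_{D-1}$, then $a^{-1}\Delta^2$ is a product of conjugates of generators, so all conjugates of $a$ are at most $\Delta^2$. In particular, all conjugates of a word of length $c$ lie between $\Delta^{-2c}$ and $\Delta^{2c}$. This allows the following variant of the Dehornoy floor of \cite{mn}.

\begin{defi}
The weight of a cell $\chi$ is the least integer $r$ such that every braid in the class $b(\chi)$ is at most $\Delta^{2r}$.
\end{defi}

\begin{lemma}\label{weights}
\begin{enumerate}
\item If a cell is cut into cells, its weight is at most the sum of their weights. If a map of the sphere with coordinates of degrees $1$ and $e$ is cut into cells, the sum of their weights is at least $D-2+e$.
\item Let $\chi=(z,w)$ be a cell such that $F\circ z$ and $w$ take values in one open topological disc $O$ disjoint from $V$. Then $\chi$ has weight at most $1$.
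\item A positive horizontal or vertical cell has weight at most the number of its points outside $M$, where a point $(z,w)$ with $F(z)=w\in V$ is counted twice. A negative one has weight at most $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from Lemma \ref{braids}(1) and \eqref{prod}.

In (2), $z$ stays in one component $O'$ of $F^{-1}(O)$. The map $F\times\mathrm{id}$ identifies $O'\times O$ with $O\times O\cong\C^2$, and the graph with the diagonal. So $\chi$ is homotopic to a small cell at a point of the graph, and $b(\chi)=\tau^j$ for some $j\in\Z$. Every power of $\tau$ is less than $\Delta^2$, because $\tau$ does not involve $\sigma_1$. If $g\tau^jg^{-1}>\Delta^2$ for a word $g$ of length $c$, then \eqref{prod} gives
$$\Delta^{2q}\leq g\tau^{jq}g^{-1}\leq\Delta^{4c+2}$$
for every $q\geq1$, which is absurd.

In (3), first move a vertical cell slightly so that $F(z)\notin V$. Cut out small cells around the points outside $M$. In the positive case, Lemma \ref{braids} and the above show that each has weight at most $1$, and that its braid is a product of generators. In the negative case the braids are the inverses of these, so all their conjugates are at most $1$.
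\end{proof}

\subsection{Fixed critical values.}\label{crit}

Let $x\in V$ be a fixed point of local degree $m\geq1$. Choose two positively oriented charts $z$ and $w$ centred at $x$, one for each factor, in which $F$ reads $w=z^m$ on $\{|z|<2\}$. Take their domains small, so that they contain no other critical value. Let $G$ be the closure of the component of $\{|z|<1\}\cap\{|w|<1\}\subset S^2$ that contains $x$. It is a Jordan disc, and at each point of $\partial G$ either $|z|=1$ or $|w|=1$.

Let $\Pi\subset S^2\times S^2$ be the open bidisc $\{|z|<1\}\times\{|w|<1\}$. If $J\subset\partial G$ is an arc from $p$ to $q$, the two {\it staircases} over $J$ are the paths from $(p,p)$ to $(q,q)$ along two sides of the square $J\times J$. Call a staircase {\it admissible} if its corner is not in $\Pi$. One of the two is always admissible: if $(p,q)\in\Pi$ then $|z(q)|=1$, so $(q,p)\notin\Pi$.

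\begin{lemma}\label{critical}
There is $\epsilon>0$ with the following property. Let $L_0$ be obtained from the diagonal loop over $\partial G$ by replacing finitely many arcs with disjoint interiors by admissible staircases. Let $L$ be a loop in $M$ that is $\epsilon$-close to a parametrization of $L_0$, possibly with pauses. Assume that along each side of a staircase, the coordinate that varies is the same for $L$ and $L_0$, and the other coordinate of $L$ is constant. Then a cell bounded by $L$ in the product of the two charts has weight at most $28m$.
\end{lemma}

\begin{proof}
{\it Step 1: removing chords.} The part of $L_0$ in $\Pi$ consists of arcs $s\times\{p\}$ and $\{p\}\times s$, where $s\subset\partial G$ is a crosscut of the unit disc of the corresponding chart. Such a crosscut cuts off a cap on its right, which does not contain $x$.

Consider an arc of the first kind, along which $L$ runs through $s\times\{w\}$. If $|w|\geq1$, then $|z|^m\neq|w|$ on the open arc $s$. If $|w|<1$ and $|z|^m=|w|$ somewhere on $s$, replace $s$ by the arc of the unit circle that bounds its cap. Treat arcs of the second kind symmetrically. Only finitely many replacements are made, as there are finitely many sides and the diameters of the crosscuts tend to zero.

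The old cell is homotopic to the union of the new one and negative horizontal or vertical cells given by the caps. By Lemma \ref{weights} it is enough to treat the new loop, still called $L$. At each time when $|z|^m=|w|$ along $L$, the loop has not been changed and $L_0$ is on $\partial\Pi$. If $\epsilon$ is small, both coordinates of $L_0$ then have modulus close to $1$.

{\it Step 2: making the arguments almost monotone.} In either chart, $\partial G$ is a Jordan curve around $0$ in the closed unit disc. So it meets the unit circle in cyclic order, and a continuous argument along $\partial G$ is nondecreasing on the set of these meeting points. Extend it from this set to a continuous nondecreasing function that gains $2\pi$ in one turn. By compactness, the extension is close to the argument at all points of $\partial G$ of modulus close to $1$.

Both coordinates of $L_0$ run monotonically once around $\partial G$. Let $\theta$ and $\varphi$ be continuous arguments of $z^m$ and $w$ along $L$. We conclude that, for $\epsilon$ small depending only on the charts, there are continuous nondecreasing functions $\theta_0,\varphi_0$, gaining $2\pi m$ and $2\pi$, such that
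$$|\theta-\theta_0|<1/8\quad\text{and}\quad|\varphi-\varphi_0|<1/8\qquad\text{whenever } |z|^m=|w|.$$
At all other times the arguments can be changed freely without leaving $M$. So after a homotopy that preserves the moduli, both differences are less than $1/4$ at all times.

{\it Step 3: cutting.} Divide the parameter circle into at most $13(m+1)$ intervals on which $\theta_0+\varphi_0$ gains at most $1/2$. On each of them, $z^m$ stays in a sector of angle $1$, and so does $w$. Rotate $w$ slightly so that $\theta-\varphi\notin2\pi\Z$ at the division points.

Now contract $z$ radially until it is very small. This sweeps out one cell over each interval. If the two sectors are disjoint the cell lies in $M$; otherwise Lemma \ref{weights}(2) applies to it. The final loop is homotopic in $M$ to $\{z_0\}\times\{|w|=1\}$ with $z_0$ small, which bounds a vertical cell of weight at most $2$. The total is at most $13(m+1)+2\leq28m$.
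\end{proof}

\section{Proof of Theorem A.}

Let $R$ be an invariant region for $F$. Each hole $W$ is simply connected, and its boundary is a nondegenerate continuum in $\partial R$. Since $F(\partial W)\subset\partial R$, the number of preimages in $W$ of a point is constant on each component of $S^2\setminus\partial R$. Call $W$ {\it essential} if this number is larger for the points of $W$ than for the points of $R$.

A neighbourhood of $\partial R$ contains all but finitely many holes, by compactness. Theorem A will follow from the next estimate.

\begin{prop}\label{main}
Let $R$ be a simply connected invariant region of degree $K$ for $F$, whose boundary is not a point. Let $U$ be an open neighbourhood of $\partial R$, and $h$ the number of essential holes not contained in $U$. Then
$$\#(\fix(F)\cap U)\ \geq\ K-h-\#V-2-28\sum_{x\in\fix(F)\cap V\cap U}\deg_xF.$$
The same holds for any invariant region if $U$ is an open neighbourhood of $\overline R$.
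\end{prop}

We may assume that $\fix(F)\cap U$ is finite. Let $\mathcal R$ consist of $R$ and the holes not contained in $U$. For the last assertion, leave $R$ out of $\mathcal R$; nothing else changes. The complement $X$ of the regions in $\mathcal R$ is contained in $U$.

We will construct a map $\Sigma:S^2\to S^2\times S^2$ that equals the diagonal map outside one disc in each region of $\mathcal R$, and apply Lemma \ref{weights}(1) to it.

\subsection{Crosscuts.}

Fix $o\in R$ with $o,F(o)\notin V$. Give each hole $W\in\mathcal R$ a base point $o_W$: it is $o$ if $W$ is essential, and a point of $W\setminus V$ otherwise. In each $\Omega\in\mathcal R$ choose a closed disc $A_\Omega$ that contains all the points of $\Omega$ of the following kinds: fixed points, critical values, and the points $o$, $o_W$, their images and their preimages. These points form a compact subset of $\Omega$.

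Around each point $x$ of the finite set $(\fix(F)\cup V)\cap X$ choose a small Jordan disc $G_x$, as follows.
\begin{itemize}
\item[(i)] If $x$ is not fixed, a slightly larger disc is disjoint from its image.
\item[(ii)] If $x$ is fixed and not in $V$, then $G_x\cup F(G_x)$ lies in an open disc disjoint from $V$.
\item[(iii)] If $x$ is fixed and in $V$, then $G_x$ is the disc of Subsection \ref{crit}.
\end{itemize}
Take these discs disjoint from each other and from the $A_\Omega$. Take them so small that $G_x$ contains no other point of $\fix(F)\cup V$, contains no boundary $\partial\Omega$, and meets $\overline\Omega$ only if $x\in\partial\Omega$.

Now let $\delta>0$ be small with respect to all these choices. In particular, every ball of radius $10\delta$ centred in $X\setminus\bigcup\inte G_x$ is disjoint from its image, from $V$ and from the $A_\Omega$.

Fix $\Omega\in\mathcal R$. Cover $\partial\Omega\setminus\bigcup\inte G_x$ by finitely many open balls of radius $\delta$ centred in this set. Remove from the sphere their closures and the discs $G_x$ with $x\in\partial\Omega$. Let $E\subset\Omega$ be the closure of the remaining component that contains $A_\Omega$. It is a Jordan disc.

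The curve $\partial E$ lies in the union of the circles of radius $\delta$ and the curves $\partial G_x$, and it is not one of the latter. So we can choose points $p_1,\ldots,p_r$, $r\geq3$, in positive cyclic order on $\partial E$ and on the circles, such that each arc $J_i=[p_i,p_{i+1}]$ either has diameter less than $\delta$ or is contained in some $\partial G_x$. Call $J_i$ {\it short} in the first case and {\it long} otherwise.

From $p_i$ follow the radius towards the centre of its circle, up to the first point $y_i$ of $\partial\Omega$. Call this segment the {\it spoke} at $p_i$. It meets $E$ only at $p_i$. The radii are shortest segments to the set of centres, so two spokes can meet only at a common endpoint in $\partial\Omega$.

The arc $J_i$ and its two spokes form a crosscut $Q_i$ of $\Omega$ from $y_i$ to $y_{i+1}$; these endpoints may coincide. The crosscut avoids $V$ and has the interior of $E$ on its left.

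\begin{lemma}\label{rect}
\begin{enumerate}
\item Let $\Omega=R$, and let $\beta\subset R$ be a path from a point $u$ to $o$, where $F(u)\notin Q_i$. Then $\beta\times Q_i$, oriented so that its boundary runs forward along $\{u\}\times Q_i$, is a cell of weight at most $0$.
\item Let $\Omega=W$ be a hole, and let $\alpha\subset S^2\setminus(\partial R\cup V)$ be a path from a point $v$ to $o_W$, where $v\notin F(Q_i)$. Then $Q_i\times\alpha$, oriented so that its boundary runs forward along $Q_i\times\{v\}$, is a cell of weight at most $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundaries lie in $M$ because $F(R)\subset R$, $F(\partial R)\subset\partial R$ and $Q_i$ avoids $A_\Omega$. The set $F(\beta)$ in case (1), and the set $F^{-1}(\alpha)\cap W$ in case (2), is a compact subset of $\Omega$. The part of $\Omega$ on the right of $Q_i$ is a topological half plane. So we can push a subarc of $Q_i$ to the right, across a Jordan disc $N\subset\Omega\setminus A_\Omega$, and obtain a crosscut $Q'$ that misses this compact set.

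In case (1), the cell is homotopic to the union of $\beta\times Q'$, $\{o\}\times N$ and $\{u\}\times N$. The first two lie in $M$, since $N$ avoids $V$ and $F(o)$. The third is a negative vertical cell, since $N$ is on the right of $Q_i$.

In case (2), the pieces are $Q'\times\alpha$ and $N\times\{o_W\}$, which lie in $M$, and the negative horizontal cell $N\times\{v\}$. Lemma \ref{weights} gives the result in both cases.
\end{proof}

\subsection{Construction of the sphere.}

We define $\Sigma$ on the disc $E\subset\Omega$. First we choose points $u_i$ and $v_i$, each joined to $p_i$ by a path that stays within $3\delta$ of $p_i$.

If $\Omega=R$, let $v_i=y_i$, joined by the spoke. Let $u_i$ be a point very near $p_i$, joined to it in $R$, whose image lies on no $Q_j$.

If $\Omega=W$ is a hole, let $u_i=y_i$, joined by the spoke. Take arcs $\gamma_i$ from $p_i$ to $o_W$, disjoint except at $o_W$, and points $v_i\in\gamma_i$, as follows.
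\begin{itemize}
\item If $W$ is not essential, the $\gamma_i$ run through the interior of $E$, and $v_i$ is near $p_i$.
\item If $W$ is essential, recall that $y_i\in\partial R$. Take a closed disc in $R$ around $o$ that passes extremely close to all the $y_i$. Prolong each spoke by a shortest segment to this disc, pull apart the arcs that share a segment, and continue them to $o$ inside the disc. The resulting $\gamma_i$ meet $E$ only at $p_i$. Let $v_i$ be the point where $\gamma_i$ enters the disc.
\end{itemize}
In both cases $v_i$ is joined to $p_i$ along $\gamma_i$, and the rest $\alpha_i$ of $\gamma_i$ avoids $\partial R$. After a small perturbation, the $\gamma_i$ avoid $V$ and the points $F(y_j)$, and the $v_i$ avoid the nowhere dense sets $F(Q_j)$.

\medskip
{\it The collar.} Extend $J_i$ by the joining paths to a path $\lambda_i$ from $u_i$ to $u_{i+1}$, and to a path $\mu_i$ from $v_i$ to $v_{i+1}$. Let $S_i$ be a path from $(u_i,v_i)$ to $(u_{i+1},v_{i+1})$ along two sides of the square $\lambda_i\times\mu_i$. If $J_i$ is long and lies on a disc of type (iii), take the two sides that correspond to an admissible staircase. Our choices ensure that $S_i\subset M$.

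The joining paths also connect $(p_i,p_i)$ to $(u_i,v_i)$, and they do so in $M$ by the choice of $\delta$. These connections, the diagonal over $J_i$ and the path $S_i$ bound a cell $T_i$ in the square $\lambda_i\times\mu_i$. Define $\Sigma$ on a collar of $\partial E$ in $E$ by the cells $T_i$. If $J_i$ is short, then $T_i$ lies in $M$. It remains to fill the loop $S_1\cdots S_r$.

\medskip
{\it Filling in $R$.} Here $\mu_i=Q_i$. Drag the first coordinate to $o$, along paths $\beta_i\subset R$ that start at $u_i$.

A horizontal side $\lambda_i\times\{y_j\}$ sweeps out a cell in $R\times\{y_j\}\subset M$; this is where we use that $R$ is simply connected. A vertical side sweeps out a cell $\beta_j\times Q_i$, of weight at most $0$ by Lemma \ref{rect}. The remaining loop is $\{o\}\times Q_1\cdots Q_r$. Retract the spokes and fill it with $\{o\}\times E$. By Lemma \ref{weights}(3), the total weight is at most
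\begin{equation}\label{wR}
1+\#(V\cap R).
\end{equation}

\medskip
{\it Filling in a hole $W$.} Here $\lambda_i=Q_i$. Drag the second coordinate to $o_W$ along the paths $\alpha_i$.

A horizontal side sweeps out a cell $Q_i\times\alpha_j$, of weight at most $0$ by Lemma \ref{rect}. A vertical side $\{y_j\}\times\mu_i$ sweeps out $\{y_j\}\times\Theta_i$, where $\Theta_i$ is the sector bounded by $\gamma_i$, $J_i$ and $\gamma_{i+1}$. If $W$ is essential, then $\Theta_i$ is on the right of $J_i$, so this vertical cell is negative. Otherwise $\Theta_i\subset E$, and the weight is at most $\#(V\cap\Theta_i)$ because $F(y_j)\notin W$.

Fill the remaining loop with $E\times\{o_W\}$. Its weight is at most $\#(F^{-1}(o_W)\cap W)$. By the definition of an essential hole, the total weight is in both cases at most
\begin{equation}\label{wW}
\#(F^{-1}(o)\cap W)+\#(V\cap W).
\end{equation}

\medskip
This completes the definition of $\Sigma$. On the disc $E$ of an essential hole, the second coordinate omits the interior of $E$, which lowers its degree by one. In all other cases, each coordinate of $\Sigma|_E$ omits a point outside $E$, so it is homotopic to the inclusion relative to $\partial E$. Hence the coordinates of $\Sigma$ have degrees $1$ and $1-h$.

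\subsection{Counting.}

\begin{proof}[Proof of Proposition \ref{main}]
Add to each $G_x$ the pieces of the collars over the long arcs in $\partial G_x$. The result is a Jordan disc, and the restriction of $\Sigma$ to it is a cell close to $G_x\times G_x$.

In case (i), this cell lies in a bidisc that misses the graph, and its second coordinate winds once around $x$. So it is homotopic to a positive vertical cell of weight at most $1$. In case (ii) the weight is at most $1$ by Lemma \ref{weights}(2). In case (iii) the boundary satisfies the hypotheses of Lemma \ref{critical}, as $\delta$ is small, so the weight is at most $28\deg_xF$.

The map $\Sigma$ is cut into these cells and the cells of the fillings. The point $o$ has $D-K$ preimages outside $R$. Therefore Lemma \ref{weights}(1), \eqref{wR} and \eqref{wW} give
$$D-1-h\leq\#(\fix(F)\cap U)+\#V+28\sum_{x\in\fix(F)\cap V\cap U}\deg_xF+1+(D-K),$$
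which is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $\partial R$ were a point, it would be a fixed point of local degree $k$, against $\kappa<k$. Shrink $U$ to an open neighbourhood that meets no critical cycle other than those in the definition of $\kappa$. Apply Proposition \ref{main} to $F=f^n$, $n\geq2$, with $K=k^n$.

The number $h$ is bounded independently of $n$, and $\#V\leq(2|d|-2)n$. A fixed point of $F$ in $U$ has local degree $1$ unless it is one of the finitely many points of the critical cycles of $f$, and then its local degree is at most $\kappa^n$. So the terms subtracted from $K$ add up to $O(n+\kappa^n)$.
\end{proof}

\section{Proof of Theorem B.}

We first reduce to a map of the whole sphere.

\begin{lemma}\label{ext}
The map $f$ of Theorem B agrees near $\overline R$ with a branched covering of the sphere.
\end{lemma}

\begin{proof}
By Sto\"ilow's theorem $f$ is locally a branched covering, so there is nothing to prove if $\overline R=S^2$. Otherwise let $N\neq S^2$ be a compact connected surface in the interior of the domain, with $\overline R$ in its interior. Pull back the complex structure by $f$. By Koebe's theorem, a neighbourhood of $N$ becomes a plane domain on which $f$ is meromorphic. We may assume that its poles are simple.

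Runge's theorem gives a rational map $g$ such that $g-f$ is holomorphic and very small near $N$, and vanishes to high order at the critical points. Then $f=g\phi$ on $N$, where $\phi$ is an embedding close to the identity in this coordinate. Viewed on the original sphere, $\phi$ extends to a homeomorphism by the Schoenflies theorem.
\end{proof}

The extension has the same $k$, $\kappa$ and $Z$, so we assume that $f$ is a branched covering of the sphere. Let $U$ be an open neighbourhood of $\partial R$ on which $f$ is the given map, and which meets no critical cycle outside $\partial R$. Put $U_n=\bigcap_{0\leq j<n}f^{-j}(U)$. This is a neighbourhood of $\partial R$, and the fixed points of $f^n$ in $U_n$ have their orbits in $U$.

Apply Proposition \ref{main} to $f^n$ and $U_n$. All terms other than $h$ are estimated as in Theorem A. So it remains to show that the number of holes that are essential for $f^n$ and not contained in $U_n$ is $o(k^n)$.

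For components $\Omega,\Omega'$ of $S^2\setminus\partial R$, let $\nu_n(\Omega,\Omega')$ be the number of $f^n$-preimages in $\Omega$ of a point of $\Omega'$. For holes $W,W'$ put
$$c_n(W,W')=\nu_n(W,W')-\nu_n(W,R),\qquad c=c_1.$$
Thus $W$ is essential for $f^n$ exactly when $c_n(W,W)>0$.

The matrix $\nu_n$ is the $n$-th power of $\nu_1$, its columns have finite support and add up to $|d|^n$, and $\nu_n(R,W')=0$. It follows that $c_n$ is the $n$-th power of $c$, and that
\begin{equation}\label{col}
\sum_Wc(W,W')=|d|-(|d|-k)=k.
\end{equation}

Let $\mathcal B$ be the set of holes that are not contained in $U$, or meet $f^{-1}(R)$, or have their boundary in $f(Z)$. It is finite by $(*)$. A hole $W\notin\mathcal B$ is mapped properly onto a hole $f(W)$, and its row in $c$ has a single nonzero entry, $c(W,f(W))\geq1$.

\begin{lemma}\label{pos}
If $W'\notin\mathcal B$, then $c(W,W')\geq0$ for every hole $W$.
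\end{lemma}

\begin{proof}
Take $y\in\partial W'\setminus f(Z)$ and a small disc $O$ around $y$. Each component of $f^{-1}(O)$ misses $\overline R$ or misses $f^{-1}(R)\setminus R$. Choose $a\in O\cap R$ and $a'\in O\cap W'$. A component that contains a preimage of $a$ lying in $W$ must miss $\overline R$, so it is contained in $W$. It contains as many preimages of $a'$ as of $a$.
\end{proof}

The {\it depth} of a hole $W$ is the first $j\geq0$, if there is one, such that $f^j(W)\in\mathcal B$. A hole not contained in $U_n$ has depth less than $n$. Call a hole $W'\notin\mathcal B$ {\it returning} if $c(W,W')>0$ for some $W\in\mathcal B$.

Let $m_j$ be the number of holes of depth $j$, and $r_j$ the number of returning ones among them. By \eqref{col} and Lemma \ref{pos},
$$m_{j+1}+r_j\leq km_j\qquad(j\geq1).$$
Hence $m_j=O(k^j)$ and $\sum r_jk^{-j}<\infty$. In particular $r_j=o(k^j)$.

Let $W$ be essential for $f^n$ and of depth $j$, with $1\leq j<n$. Since $c_n(W,W)\neq0$, there are holes $W=W_0,W_1,\ldots,W_n=W$ with $c(W_i,W_{i+1})\neq0$ for all $i<n$. Whenever $W_i\notin\mathcal B$ we have $W_{i+1}=f(W_i)$, so $W_j\in\mathcal B$. Let $i$ be the last index with $W_i\in\mathcal B$; then $j\leq i<n$. The hole $W_{i+1}$ is returning, $f^{n-i-1}$ maps it onto $W$, and its depth $n-i-1+j$ lies between $j$ and $n-1$.

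Fix $\ell\geq1$ and let $n>\ell$. By the last paragraph, the number of essential holes of depth between $n-\ell$ and $n-1$ is at most
$$\ell\,(r_{n-\ell}+\cdots+r_{n-1})=o(k^n).$$
The number of holes of smaller depth is $O(k^{n-\ell})$, with a constant independent of $\ell$. Letting first $n$ and then $\ell$ tend to infinity proves Theorem B. \qed

\begin{thebibliography}{99}

\bibitem{bfmot} A. Blokh, R. Fokkink, J. Mayer, L. Oversteegen and E. Tymchatyn, {\it Fixed point theorems for plane continua with applications}, Mem. Amer. Math. Soc. 224 (2013).

\bibitem{ddrw} P. Dehornoy, I. Dynnikov, D. Rolfsen and B. Wiest, {\it Ordering braids}, Math. Surveys Monogr. 148, Amer. Math. Soc., 2008.

\bibitem{iprx2} J. Iglesias, A. Portela, A. Rovella and J. Xavier, {\it Dynamics of annulus coverings II: periodic points}, arXiv:1411.5565.

\bibitem{iprx} J. Iglesias, A. Portela, A. Rovella and J. Xavier, {\it Sphere branched coverings and the growth rate inequality}, arXiv:1612.02356.

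\bibitem{mn} A. Malyutin and N. Netsvetaev, {\it Dehornoy's ordering on the braid group and braid moves}, St. Petersburg Math. J. 15 (2004).

\bibitem{my} A. Myszkowski, {\it A proof of Shub's growth rate conjecture on the two-sphere}, arXiv:2612.31629.

\bibitem{pz} F. Przytycki and A. Zdunik, {\it Density of periodic sources in the boundary of a basin of attraction for iteration of holomorphic maps: geometric coding trees technique}, Fund. Math. 145 (1994).

\bibitem{ss} M. Shub and D. Sullivan, {\it A remark on the Lefschetz fixed point formula for differentiable maps}, Topology 13 (1974), 189--191.

\bibitem{wh} G. T. Whyburn, {\it Analytic topology}, Amer. Math. Soc. Colloq. Publ. 28, 1942.

\bibitem{xa} J. Xavier, {\it A survey on the growth rate inequality for sphere endomorphisms}, Commun. Math. 34 (2026), no. 2, Paper no. 11.

\end{thebibliography}

\end{document}
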